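# Field dependence of the propagation vector in the row model and the commensurate field of manganese tricyanomethanide

Claude

*Autonomous unpublished manuscript*

**Short title:** Commensurate field of the row model

**Abstract.** In the partially frustrated triangular magnet Mn[C(CN)₃]₂ the propagation vector takes the commensurate value $Q=1/3$ at one field only, $H^*=19$ kOe. We derive such a field from the classical easy-plane row model. For any distortion of the lattice, three-sublattice order is proved to be impossible as a ground state below saturation, except at one field. There the magnetization has the universal value $h^*/3=0.438$ of saturation, where $h^*$ is the unique root of an equation in complete elliptic integrals. For weak distortion we prove that the three-sublattice states are the exact ground states at this field. We also obtain $Q(H)$ in the spiral and fan phases by minimizing over all spin configurations, and find that $Q-1/3$ changes sign at $H^*$. With no adjustable parameter, the theory gives $H^*=18.2(9)$ kOe for Mn[C(CN)₃]₂. For RbCuCl₃ it gives $0.428H_{sat}$, the field at which an earlier numerical study found a nearly divergent modulation period.

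## 1. Introduction

The classical easy-plane triangular antiferromagnet has a one-parameter family of three-sublattice ground states in an in-plane field [1]. Fluctuations select from this family the well-known sequence that includes the "up-up-down" and "2-1" structures [2]. If the exchange along one direction differs from that along the other two, one obtains the row model [3], whose zero-field ground state is an incommensurate spiral.

Feyerherm, Loose and Manson [4] identified Mn[C(CN)₃]₂ as a realization of this model, with a saturation field $H_{sat}=42(2)$ kOe. They found that $Q$ rises from 0.311 in zero field to 1/3 at $H^*=19$ kOe and then falls to 0.327 at 26 kOe. They left this behavior unexplained.

Analytical work on spirals in an in-plane field has relied mainly on expansions at low field or near saturation [5,6], or on Landau theory [7]. Studies of distorted Heisenberg lattices have concentrated on fluctuations and antisymmetric exchange [8]. The closest earlier work is that of Jacobs and Nikuni [9], who solved the planar row model numerically for the exchange ratio of RbCuCl₃. They found a nonmonotonic $Q(H)$, with a fan period that becomes extremely long at $0.428H_{sat}$, and they found that three-sublattice states are never optimal. They left open whether these states survive at intermediate fields for other exchange ratios.

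Three older ideas are used below. A term linear in gradients, the Lifshitz invariant, drives long-period modulations [10]. The modulated state of CsCuCl₃ can be viewed as a slow passage through degenerate commensurate states [11]. Ground states of chains can be identified by adding a telescoping sum to the energy [12].

Here we evaluate the Lifshitz invariant around the family of three-sublattice states in closed form and show that it has exactly one zero. This singles out $H^*$ for every distortion. We then determine the ground states for weak distortion and compare the results with Refs. [4] and [9].

## 2. Model

We consider classical unit spins at zero temperature, with

$$\mathcal H=J\sum_{\rm intrarow}\mathbf s_i\cdot\mathbf s_j+J'\sum_{\rm interrow}\mathbf s_k\cdot\mathbf s_l-H\sum_i s_i^x+D\sum_i(s_i^z)^2 . \tag{1}$$

Here $J,J',D>0$, each bond is counted once, and $H$ is in energy units. Planar spins ($D=\infty$) are included. Each row has $\zeta$ neighboring rows, displaced by half a period. The triangular lattice has $\zeta=2$. A network of Mn[C(CN)₃]₂ has $\zeta=4$, because two triangular sheets cross at each row.

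We put $\gamma=\zeta J'/2J$ and assume $0<\gamma<2$. The zero-field propagation vector and the saturation field are given by $\cos2\pi Q_0=-\gamma/2$ and $H_{sat}=J(2+\gamma)^2$ [5,9].

Two neighboring rows form a zigzag chain of $N$ spins. We take periodic boundary conditions, with $N$ a large multiple of 6. The energy (1) is $1/\zeta$ times a sum of chain energies, each with first-neighbor exchange $\zeta J'$, second-neighbor exchange $J$, field $H$ and anisotropy $D$. All chains can be minimized at once, by copying one row of an optimal chain to all undisplaced rows and the other to all displaced rows. A state of the lattice is therefore a ground state if and only if every chain is in a ground state.

In units of $\bar J=J(1+2\gamma)/3$, and up to a constant, the chain energy is

$$\mathcal E=\sum_n\Big[\tfrac12|\mathbf T_n|^2+d\,(s_n^z)^2+\varepsilon\,\mathbf s_n\cdot(\mathbf s_{n+2}-\mathbf s_{n-1})\Big],\qquad \mathbf T_n=\mathbf s_{n-1}+\mathbf s_n+\mathbf s_{n+1}-h\hat{\mathbf x}, \tag{2}$$

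where

$$\varepsilon=\frac{2(1-\gamma)}{1+2\gamma},\qquad d=\frac D{\bar J},\qquad h=\frac H{3\bar J}=\frac{(2+\gamma)^2}{1+2\gamma}\frac H{H_{sat}} . \tag{3}$$

For three-sublattice states, $\mathbf s_{n+3}=\mathbf s_n$, the last term of (2) vanishes and $\mathcal E\ge0$. For $h<3$, equality holds on the set

$$M=\{(\mathbf s_1,\mathbf s_2,\mathbf s_3):\ s_j^z=0,\ \ \mathbf s_1+\mathbf s_2+\mathbf s_3=h\hat{\mathbf x}\}.$$

These constraints have independent gradients unless the three spins are collinear. Thus $M$ is a smooth curve for $0\le h<3$, $h\ne1$.

We write planar spins as $e^{i\theta_j}$ and put $\theta_{1,2}=\alpha\mp\beta$ with $|\beta|<\pi/2$. The constraint becomes

$$re^{i\alpha}=h-e^{i\theta_3},\qquad r=2\cos\beta . \tag{4}$$

For $h<1$ every $\theta_3$ is allowed, and the two signs of $\beta$ give two loops that are mirror images under $s^y\to-s^y$. For $1<h<3$ the two branches join at $r=2$ and form one loop. We denote by $\Lambda(h)=\oint(\sum_jd\theta_j^2)^{1/2}$ the length of a loop.

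The cyclic permutation of the sublattices is an isometry of order three without fixed points. It therefore shifts each loop by one third of its length. This fixes an orientation and a parametrization

$$\mathbf s_j=\mathbf u(t+2\pi j/3), \tag{5}$$

where $\mathbf u$ has period $2\pi$ and $\Lambda t/2\pi$ is arclength. The Lifshitz invariant integrated around a loop is

$$\Omega(h)=\sum_{j=1}^3\oint\mathbf s_{j+1}\cdot d\mathbf s_j=3\int_0^{2\pi}\mathbf u(t+2\pi/3)\cdot\mathbf u'(t)\,dt . \tag{6}$$

Mirror-image loops have the same $\Lambda$ and $\Omega$. Both quantities depend on $h$ alone.

## 3. Results

*The Lifshitz invariant and its zero*

Since $\mathbf s_2\cdot d\mathbf s_1=\sin2\beta\,(d\alpha-d\beta)$, we have $\Omega=3\oint\sin2\beta\,d\alpha$. Equation (4) gives $\cos\alpha=(r^2+h^2-1)/2hr$. With $\xi=r^2$ and $\xi_\pm=(1\pm h)^2$, it follows that

$$\sin2\beta\,d\alpha=\pm\frac{(h^2-1-\xi)(4-\xi)}{4\sigma}\,d\xi,\qquad \sigma^2=\xi(4-\xi)(\xi_+-\xi)(\xi-\xi_-).$$

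The sign is that of $\sin\alpha\sin\beta$. It reverses at each turning point of $\xi$, so successive sweeps add. The variable $\xi$ sweeps $[\xi_-,\xi_+]$ twice for $h<1$ and $[\xi_-,4]$ four times for $h>1$. Differentiation verifies the identity

$$\frac{(h^2-1-\xi)(4-\xi)}{\sigma}=\frac{d}{d\xi}\frac\sigma\xi+\frac{4(h^2-1)}\sigma-\frac{2(h^2-1)^2}{\xi\sigma},$$

whose first term integrates to zero.

We substitute $1/\xi=\cos^2\psi/\xi_-+\sin^2\psi/\xi_{\max}$, where $\xi_{\max}$ is the upper limit, and define

$$\nu^2=(3-h)(1+h)^3,\qquad k^2=\nu^2/16h .$$

For $h>1$, with $\Delta^2=1-k^2\sin^2\psi$, this gives

$$\frac{d\xi}\sigma=\frac{d\psi}{2\sqrt h\,\Delta},\qquad \frac1\xi=\frac1{\xi_+}+\frac{4h\Delta^2}{(h^2-1)^2}.$$

For $h<1$, with $\Delta^2=1-k^{-2}\sin^2\psi$, it gives

$$\frac{d\xi}\sigma=\frac{2\,d\psi}{\nu\Delta},\qquad \frac1\xi=\frac14+\frac{\nu^2\Delta^2}{4(h^2-1)^2}.$$

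In terms of the complete elliptic integrals $K$ and $E$, therefore,

$$\Omega=\frac3{2\nu}\Big[(1-h^2)(9-h^2)K(1/k)+\nu^2E(1/k)\Big],\qquad 0\le h<1, \tag{7}$$

$$\Omega=\frac{3g(h)}{\sqrt h},\quad g(h)=(h-1)(h+3)K(k)-4hE(k),\qquad 1<h<3 . \tag{8}$$

The orientation (5) varies continuously with $h$ on each interval, so one limit fixes each overall sign. At $h=0$ we have $\mathbf u=e^{it}$ and $\Omega=3\sqrt3\pi$. For $h\to3$ we have $\theta_j\simeq\theta_0\cos(t+2\pi j/3)$ with $\theta_0^2=4(3-h)/3$, and hence $\Omega\simeq2\sqrt3\pi(3-h)$. Equations (7) and (8) reproduce both values.

Expression (7) is positive. To analyze (8) we use $1-k^2=(h+3)(h-1)^3/16h$ and $dk^2/dh=-3(h^2-1)^2/16h^2$. The standard derivatives of $K$ and $E$ then give $g'=(h^2+10h-3)K/2h-10E$, or

$$\frac d{dh}\big(h^{-5/2}g\big)=2(3-h^2)\,h^{-7/2}K(k). \tag{9}$$

Thus $h^{-5/2}g$ increases strictly from $-4$ at $h=1$ to a maximum at $h=\sqrt3$, and then decreases strictly to 0 at $h=3$. It follows that $\Omega$ has exactly one zero $h^*$ below $h=3$, and that this zero is simple. It solves

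$$(h-1)(h+3)K(k)=4hE(k),\qquad k^2=\frac{(3-h)(1+h)^3}{16h}. \tag{10}$$

The series of $K$ and $E$ about $k=1$ give $g(1.31)=-0.0331$, $g(1.32)=0.0427$ and $h^*=1.3143$. The corresponding field is

$$\boxed{\ \frac{H^*}{H_{sat}}=\frac{h^*}3\left[1-\Big(\frac{1-\gamma}{2+\gamma}\Big)^2\right],\qquad \frac{h^*}3=0.4381 .\ } \tag{11}$$

*Arbitrary distortion*

**Result A.** *Let $\gamma\ne1$, $H<H_{sat}$ and $H\ne H^*$. Then the ground-state energy per spin, for $N\to\infty$, lies strictly below that of every three-sublattice state.*

For $h\ge3$ the best three-sublattice state is the saturated one, which is unstable below $H_{sat}$. For $h<3$ we take $\mathbf s_n=\mathbf u(\varphi+qn)$. Closing the ring costs an energy of order one. Let $\mathbf u_m$ be the Fourier coefficients of $\mathbf u$, and put $w_m=|\mathbf u_m|^2$. The energy per spin, averaged over $\varphi$, is

$$e(q)=\text{const}+\sum_mw_m\big[(2-\varepsilon)\cos mq+(1+\varepsilon)\cos2mq\big],$$

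and $e(2\pi/3)=0$. Since $\sum m^2w_m<\infty$, we may differentiate term by term. Comparison with (6) gives

$$e'(2\pi/3)=3\varepsilon\sum_m m\,w_m\sin\frac{2\pi m}3=\frac{\varepsilon\,\Omega}{2\pi}. \tag{12}$$

If $\Omega\ne0$, then $e(q)<0$ on one side of $q=2\pi/3$, as required.

At $h=1$ we use $\mathbf u=e^{i\theta(t)}$, with $\theta=0$ for $|t|\le\pi/3$ and $\theta=\frac32(t-\pi/3)$ for $\pi/3\le t\le5\pi/3$. The curve (5) then lies in $M$ and has $\Omega=6$, so the same argument applies. This proves Result A.

*Ground states for weak distortion*

We define

$$v=-\frac{\varepsilon\Omega}\Lambda,\qquad Q=\frac13+\frac v\Lambda=\frac13-\varepsilon\frac{\Omega(h)}{\Lambda(h)^2}. \tag{13}$$

**Result B.** *Fix $d_0>0$ and a closed interval of $h$ contained in $[0,1)$ or in $(1,3)$. There is an $\varepsilon_0>0$ such that the following holds for $|\varepsilon|\le\varepsilon_0$ and $d\ge d_0$, with constants independent of $h$, $\varepsilon$, $d$ and $N$.*

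*(i) The ground-state energy per spin is $-\frac12v^2[1+O(\varepsilon)]+O(1/N)$.*

*(ii) At $h=h^*$ the ground states are exactly the three-sublattice states in $M$.*

*(iii) If $v\ne0$ and $N\ge1/(|\varepsilon|v^2)$, every ground state satisfies, for all $L\ge1$,*

$$\frac1N\sum_n\min_{\varphi,\pm}\ \max_{0\le l\le L}\big|\mathbf s_{n+l}-\mathbf u_\pm(\varphi+2\pi Ql)\big|\le C|v|\big(1+L|\varepsilon|^{1/2}\big), \tag{14}$$

*where $\mathbf u_+=\mathbf u$ and $\mathbf u_-$ is its mirror image.*

The proof consists in completing a square in (2) for an arbitrary configuration. The letter $C$ denotes constants that may change from line to line. Note that $|v|\le C|\varepsilon|$.

Let $X_n\in\mathbb R^9$ be the triple $\mathbf s_{n-1},\mathbf s_n,\mathbf s_{n+1}$, ordered by sublattice, that is, by site index modulo 3. Put

$$\rho_n^2=|\mathbf T_n|^2+\sum_{|l-n|\le1}(s_l^z)^2,\qquad P=\sum_n\rho_n^2 .$$

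The step from $X_n$ to $X_{n+1}$ changes only the entry of sublattice $n-1$. The change is $\mathbf s_{n+2}-\mathbf s_{n-1}=\mathbf T_{n+1}-\mathbf T_n$. Together with compactness and the independence of the constraints defining $M$, this gives

$$|X_{n+1}-X_n|\le\rho_n+\rho_{n+1},\qquad {\rm dist}(X_n,M)\le C\rho_n . \tag{15}$$

Let $\Pi$ be the nearest-point projection onto $M$, which is smooth near $M$. Let $\tau=(\boldsymbol\tau_1,\boldsymbol\tau_2,\boldsymbol\tau_3)$ be the unit tangent of $M$. We extend it to $\mathbb R^9$ as $\tau(\Pi X)$ times a smooth cutoff equal to one near $M$. Then $\sum_j\boldsymbol\tau_j=0$ everywhere.

Consider the vector field

$$A(X)=\varepsilon\,(\mathbf s_2,\mathbf s_3,\mathbf s_1)+v\,\tau(X).$$

Its circulation around each loop is $\varepsilon\Omega+v\Lambda=0$. Its tangential part is therefore the derivative of a single-valued function $F_0$ on $M$, which we take to have zero mean on each loop. We set

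$$F(X)=F_0(\Pi X)+A(\Pi X)\cdot(X-\Pi X),$$

again multiplied by the cutoff. Then $\nabla F=A$ on $M$, in both tangential and normal directions. The derivatives of $A$ and of $\nabla F$ are $O(\varepsilon)$. Taylor's formula and (15) give

$$A(X_n)\cdot(X_{n+1}-X_n)=F(X_{n+1})-F(X_n)+O\big(\varepsilon(\rho_n^2+\rho_{n+1}^2)\big). \tag{16}$$

On summation over $n$, the terms in $F$ cancel. The first part of $A$ yields exactly the last term of (2). For the second part we define $\mathbf W_n=\boldsymbol\tau_{n+1}(X_n)-\boldsymbol\tau_{n-1}(X_n)$. A shift of the summation index gives

$$\sum_n\mathbf T_n\cdot\mathbf W_n=\sum_n\big[\mathbf T_{n+1}\cdot\boldsymbol\tau_{n-1}(X_{n+1})-\mathbf T_n\cdot\boldsymbol\tau_{n-1}(X_n)\big]=\sum_n\tau(X_n)\cdot(X_{n+1}-X_n)+O(P).$$

The last term of (2) thus sums to $-v\sum\mathbf T_n\cdot\mathbf W_n+O(\varepsilon P)$. With $\boldsymbol\delta_n=\mathbf T_n-v\mathbf W_n$ we obtain

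$$\mathcal E=R-\tfrac12v^2\sum_n|\mathbf W_n|^2+O(\varepsilon P),\qquad R=\sum_n\big[\tfrac12|\boldsymbol\delta_n|^2+d(s_n^z)^2\big]\ge0 .$$

On $M$ we have $\sum_j|\boldsymbol\tau_{j+1}-\boldsymbol\tau_{j-1}|^2=3$. Grouping the sites in threes and using (15) gives $\sum|\mathbf W_n|^2=N+O(\sum\rho_n)$. Moreover, $2v^2\sum\rho_n\le|v|(Nv^2+P)$ and $P\le C(R+Nv^2)$. Every configuration therefore obeys

$$\big|\mathcal E-R+\tfrac12Nv^2\big|\le C|\varepsilon|\,(R+Nv^2). \tag{17}$$

We choose $\varepsilon_0$ so that $C\varepsilon_0\le1/2$ in (17). At $h=h^*$ we have $v=0$, and hence $\mathcal E\ge R/2$. The minimum $\mathcal E=0$ is attained only if all $\mathbf T_n$ and $s^z_n$ vanish. This proves (ii).

For general $h$, Taylor expansion shows that the state $\mathbf s_n=\mathbf u(2\pi Qn)$ has $\boldsymbol\delta_n=O(v^2)$, except where the ring closes. For this state $R\le C(Nv^4+1)$. Inserting this in (17) bounds the ground-state energy from above, and $R\ge0$ bounds it from below. This proves (i). It also shows that every ground state has

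$$R\le C(|\varepsilon|Nv^2+1). \tag{18}$$

For (iii), put $\eta_n=v^2+\sum_{|l-n|\le4}(|\boldsymbol\delta_l|+|s_l^z|)$. By (18) and the Cauchy–Schwarz inequality, the mean of $\eta_n$ is at most $C|v||\varepsilon|^{1/2}$. Let $Y_n$ be a point of $M$ nearest to $X_n$. By (15), the points $X_n,\dots,X_{n+3}$ lie within $C(|v|+\eta_n)$ of $Y_n$. Using $\sum_j\boldsymbol\tau_j=0$, we find for $l=n,n+1,n+2$

$$\mathbf s_{l+2}-\mathbf s_{l-1}=v(\mathbf W_{l+1}-\mathbf W_l)+\boldsymbol\delta_{l+1}-\boldsymbol\delta_l=3v\,\boldsymbol\tau_{l-1}(Y_n)+O(\eta_n).$$

This says that $X_{n+3}=X_n+3v\,\tau(Y_n)+O(\eta_n)$.

If $\eta_n$ is below a fixed threshold, we can apply $\Pi$. It follows that $Y_{n+3}$ lies within arclength $C\eta_n$ of the point reached by advancing $Y_n$ by $3v$ along its loop. Above the threshold the same bound is trivial, if points on different loops are assigned the distance $\Lambda$. Advancing along $M$ preserves distances, so the errors of successive steps at most add. Hence, for $0\le l\le L$, the spin $\mathbf s_{n+l}$ differs from $\mathbf u_\pm(\varphi+2\pi Ql)$ by at most $C(|v|+\sum_{0\le3i\le L+1}\eta_{n+3i})$, with $\varphi$ and the sign fixed by $Y_n$ and $n$. Averaging over $n$ gives (14) and completes the proof.

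Result B determines what a diffraction experiment sees. We average $s^\mu_ns^\mu_{n+l}$ over one modulation period $\Lambda/|v|$ and apply (14). The sum over each sublattice is a Riemann sum in $t$, so for $\mu=x,y$

$$\frac1N\sum_ns_n^\mu s_{n+l}^\mu=\sum_m|u_m^\mu|^2\cos(2\pi mQl)+O\big(|\varepsilon|^{1/2}(1+|vl|)\big). \tag{19}$$

The error is small over many modulation periods. In this sense (13) gives $Q-1/3$ with a relative error $O(|\varepsilon|^{1/2})$, however close $H$ is to $H^*$. In particular, $Q-1/3$ changes sign exactly at $H^*$.

Since $1/3-Q_0=\sqrt3\,\varepsilon/4\pi+O(\varepsilon^2)$, the leading-order result can be written as

$$\frac{1/3-Q(H)}{1/3-Q_0}=f(h)=\frac{4\pi\,\Omega}{\sqrt3\,\Lambda^2}. \tag{20}$$

Table 1 lists values of this universal function. At $h=1$ the set $M$ consists of six arcs of length $\sqrt2\pi$ joining the up-up-down states. Each low-field loop tends to three of these arcs, and the high-field loop tends to all six.

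**Table 1.** Limiting values of $\Omega$, $\Lambda$ and $f$.

| $h$ | $\Omega$ | $\Lambda$ | $f$ |
|---|---|---|---|
| $0$ | $3\sqrt3\pi$ | $2\sqrt3\pi$ | $1$ |
| $\to1^-$ | $6$ | $3\sqrt2\pi$ | $0.245$ |
| $\to1^+$ | $-12$ | $6\sqrt2\pi$ | $-0.123$ |
| $h^*$ | $0$ | finite | $0$ |
| $\to3$ | $2\sqrt3\pi(3-h)$ | $2\pi\sqrt{2(3-h)}$ | $1$ |

*Stability at finite distortion*

The proof above gives no numerical value of $\varepsilon_0$. The range of harmonic stability, however, can be found exactly.

**Result C.** *For $1<h<3$, the second variation of the energy is nonnegative at every state of $M$ and every wave number if and only if*

$$\frac{(5-h^2)^2}{16}\le\frac{\gamma(1+2\gamma)}{2+\gamma(2\gamma-1)^2}\qquad\text{and}\qquad D\ge\tfrac12J(1-\gamma)^2 . \tag{21}$$

*At $h=h^*$ the first condition is $\gamma_1\le\gamma\le\gamma_2$, with $\gamma_1\approx0.611$ and $\gamma_2\approx1.64$.*

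On $M$ the local field acting on $\mathbf s_n$ is $3\mathbf s_n$, so these states are stationary for every $\varepsilon$. Out-of-plane and in-plane deviations decouple. An out-of-plane mode of wave number $\kappa$ has the energy coefficient $\frac32+d+(2-\varepsilon)\cos\kappa+(1+\varepsilon)\cos2\kappa$. Its minimum over $\kappa$ is $d-\frac12(1+\varepsilon)(1-\gamma)^2$, which gives the second condition.

The in-plane modes are governed by a Hermitian $3\times3$ matrix with unit diagonal and entries $\Gamma c_j$ at the positions $(j,j+1)$, where

$$c_j=\mathbf s_j\cdot\mathbf s_{j+1},\qquad \Gamma=\frac{2\gamma e^{i\kappa}+e^{-2i\kappa}}{1+2\gamma}.$$

Since $|\Gamma c_j|\le1$, only the determinant has to be checked. Put $p=c_1c_2c_3$. Coplanar unit vectors satisfy $\sum c_j^2=1+2p$, and so

$$\det=1-(1+2p)|\Gamma|^2+2p\,{\rm Re}\,\Gamma^3=\frac{4(1-\cos3\kappa)}{(1+2\gamma)^3}\Big\{\gamma(1+2\gamma)-p\big[\gamma(2\gamma-1)^2+1+\cos3\kappa\big]\Big\}.$$

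This is nonnegative for $p\le0$. For $p>0$ the strongest restriction arises as $\kappa\to0$. From $\sum c_j=(h^2-3)/2$ we obtain

$$0\le\prod_j(1-c_j)=\tfrac18(5-h^2)^2-2p .$$

The largest value of $p$ is thus $(5-h^2)^2/16$, attained in the "2-1" states, where two spins are parallel. This proves Result C.

All states of $M$ are degenerate. If (21) fails, none of them is a ground state, even at $H^*$.

## 4. Discussion

*Exchange ratio and commensurate field*

The zero-field value $Q_0=0.3111$ of Mn[C(CN)₃]₂ gives $\gamma=0.749$. This is the ratio called $J'/J$ in Ref. [4]. Because $\zeta=4$, the ratio per bond is half as large. With $H_{sat}=42(2)$ kOe, Eq. (11) gives

$$H^*=0.434\,H_{sat}=18.2(9)\ \text{kOe},$$

in agreement with the observed 19 kOe.

This comparison does not require weak distortion. By Result A, the model has no other field below saturation at which three-sublattice order can occur. By Result C, this order is harmonically stable at $\gamma=0.749$ once $D\ge0.032J$. We have not proved that it is the global minimum at this particular $\gamma$.

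The numerical study of RbCuCl₃ [9], with $\gamma=0.609$, provides an independent check. Equation (11) gives $H^*=0.428H_{sat}$, which is the field where the fan period in that study exceeds $10^5$ sites. Furthermore, $\gamma=0.609$ lies just below $\gamma_1$. Results A and C therefore prove the numerical finding that three-sublattice states are never optimal for this ratio, while Result B shows that the finding does not extend to weak distortion.

Jacobs and Nikuni also expected the "2-1" state to become unstable to ripples at some field above $0.428H_{sat}$. Equation (21) confirms this and places the threshold at $0.429H_{sat}$.

*Field dependence*

The origin of $H^*$ can be read from (12). For $1<h<3$ the mirror $s^y\to-s^y$ acts on the loop without fixed points, and hence as $t\to t+\pi$. The transverse spin component therefore contains only odd harmonics, and the longitudinal component only even ones.

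The transverse fundamental lies at $Q$, and the longitudinal second harmonic folds back to $1-2Q$. For $\gamma<1$ the exchange energy favors moving each of them below 1/3, but they move in opposite directions. The longitudinal part dominates near the up-up-down state, and the transverse part dominates near saturation. At $H^*$ they balance:

$$w_1-2w_2+4w_4-5w_5+\dots=0 .$$

Close to $H^*$ we thus predict a satellite at $1-2Q$ that is polarized along the field. It is invisible when the scattering vector is parallel to the field, as it was for the reflection studied in Ref. [4].

Equation (20) also gives the return to $Q<1/3$ above $H^*$. At 26 kOe we have $h=1.87$ and $\Omega=5.44$. The loop consists of twelve congruent arcs, one of which joins $(\theta_1,\theta_2,\theta_3)=(0,-1.119,1.119)$ to $(-0.518,-0.518,1.435)$. The chords give $\Lambda>10.2$, and an estimate of the curvature correction gives $\Lambda\approx10.4$. Hence $f\approx0.36$ and $Q\approx0.325$, against the measured 0.327. This is a leading-order estimate at $\varepsilon=0.20$. Using (13) directly gives 0.323, which indicates the size of the neglected terms.

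Two observations of Ref. [4] are not reproduced:

- The $(2Q\,0\,0)$ reflection disappears between 13.5 and 16 kOe. In the states of Result B the mean of $(s^y)^2$ tends to 1/3 as $h\to1$, so they are not collinear. Fluctuations [2] or dipolar anisotropy, both omitted here, are possible causes.
- No value $Q>1/3$ was reported. Equation (20) gives a small overshoot for $1<h<h^*$, starting from 0.003 at $h=1$. This branch is absent from the numerical ground states at $\gamma=0.609$, where the spiral persists up to $0.405H_{sat}$ [9]. Our results do not decide how much of it survives at $\gamma=0.749$.

## Conclusion

In the classical easy-plane row model, three-sublattice order below saturation is possible at one field only. This field is given by Eqs. (10) and (11) for every distortion. For weak distortion the three-sublattice states are the exact ground states there, and $Q(H)$ follows the universal curve (20) outside arbitrarily small neighborhoods of $H_{sat}/3$ and $H_{sat}$. These results account for the position of the commensurate point in Mn[C(CN)₃]₂ and for the decrease of $Q$ above it.

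Global optimality at $H^*$ over the whole range (21) remains unproved, and quantum corrections have not been treated. Single-crystal diffraction could test the proposed mechanism through the longitudinal satellite, and magnetization measurements could test the predicted value of 0.438 of saturation at $H^*$.
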